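\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,thmtools,thm-restate}
\usepackage{hyperref}

\declaretheorem[name=Theorem]{theorem}
\declaretheorem[name=Lemma,sibling=theorem]{lemma}
\declaretheorem[name=Proposition,sibling=theorem]{proposition}
\declaretheorem[name=Claim,sibling=theorem]{claim}
\declaretheorem[name=Problem,sibling=theorem]{problem}

\newcommand{\paths}{\mathcal{P}}
\newcommand{\cycles}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\off}{off}
\DeclareMathOperator{\inn}{in}

\title{On Listing Plane Spanning Paths and Cycles\\ with Polynomial Delay}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The triangulations, plane spanning trees, and plane perfect matchings of a point set can be listed with polynomial delay.
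For plane spanning cycles, also known as polygonizations, and for plane spanning paths, this has remained open.
No system of local moves is known to connect these objects, and the best output-sensitive running time is polynomial, but not linear, in their number.

We settle the problem for all planar point sets.
Firstly, we show how to delete a corner of the convex hull such that many paths or cycles remain, each of which extends to the whole set.
Secondly, we prove that for every $\varepsilon>0$, flips of a suitable constant size split the $N$ paths or cycles of a point set into at most $N^{\varepsilon}$ components.
Lastly, we combine these facts to list all plane spanning paths, and all plane spanning cycles, with polynomial delay and in polynomial space.
\end{abstract}

\section{Introduction}\label{sec:intro}

Listing all non-crossing configurations of a given kind on a point set is a basic task in computational geometry.
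As the output may be exponentially long, an algorithm is judged by its \emph{delay}, the longest time that it spends before the first output, between two outputs, or after the last one.
The usual way to achieve polynomial delay is to traverse a \emph{flip graph}, in which two configurations are adjacent if they differ in few edges.
This succeeds for triangulations and plane spanning trees, where polynomial space suffices as well~\cite{AF96}.

Such a traversal needs a connected flip graph, and for two of the most natural classes none is known.
For \emph{plane spanning paths}, connectivity under exchanges of one edge is a conjecture of Akl et al.~\cite{AIM07}.
For \emph{plane spanning cycles}, Hernando et al.~\cite{HHH02} show that natural exchanges of two or three edges do not suffice, and they leave open whether any constant number of edges does.
Accordingly, the enumeration problem, which is highlighted by Welzl~\cite{Wel11} and studied in~\cite{Epp23,NHMY20,Wet17,YAHOUY21}, has only been solved in weaker forms.

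\begin{problem}\label{prob:main}
Can the plane spanning cycles, and the plane spanning paths, of a point set be listed with polynomial delay?
\end{problem}

The strongest result so far is due to Eppstein~\cite{Epp23}, who lists the $N$ cycles or paths on $n$ points in total time $(nN)^{O(1)}$.
He points out that this falls short of polynomial delay, and even of total time $n^{O(1)}N$.
On some inputs, his algorithms visit more than $N^{1.38}$ objects for cycles and more than $N^{1.58}$ objects for paths.

\subsection{Our contribution}

We answer Problem~\ref{prob:main} affirmatively.
For a point set $S$, let $\paths(S)$ and $\cycles(S)$ be the sets of its plane spanning paths and cycles.
We treat both at once and write $\F(S)$ for either of them.
General position is not required.

Our approach has parallels with the method by which Kleist, Kramer, and Rieck~\cite{KKR24} connect the \emph{suffix-independent} paths.
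A part of a path that has a convex region to itself can be replaced without regard to the rest, and deleting a corner of the convex hull leaves such a part, to which induction applies.
We also induct by deleting a corner, and we use suffix-independent paths to reprove a lower bound in general position.

Firstly, we show that some corner can be deleted such that the remaining points still carry many configurations, all of which extend to $S$ (Proposition~\ref{prop:peel}).
By induction, this gives a large supply of outputs that are available at short notice.

Secondly, we work with many small regions, which need not be convex.
Every configuration can be cut at relatively few points such that the parts in different regions are independent of each other.
A \emph{$c$-flip} exchanges at most $c$ edges.
Optimizing each region by such a flip leads to one of few normal forms, so the flip graph has few components.

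\begin{restatable}{theorem}{thmComponents}\label{thm:components}
For every $\varepsilon>0$ there is a constant $c$ such that, for every non-collinear point set $S$, the $c$-flip graph of $\F(S)$ has at most $|\F(S)|^{\varepsilon}$ components.
\end{restatable}

Lastly, we search for the normal forms by brute force and traverse the flip graph from each of them.
Whenever this search has nothing to print, we draw on the supply from the first step.

\begin{restatable}{theorem}{thmMain}\label{thm:main}
There are deterministic algorithms that, given any finite point set $S$ in the plane, list $\paths(S)$ and $\cycles(S)$ without repetition, with polynomial delay and in polynomial space.
\end{restatable}

In particular, the total running time is $n^{O(1)}N$.
The degree of the polynomial is an absolute constant, but a large one, and we do not optimize it.

\subsection{Related work}

We review the known listing algorithms and flip graphs for our two classes, and then the earlier uses of the techniques that we rely on.

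\paragraph*{Listing and counting.}
Wettstein~\cite{Wet17} lists plane spanning cycles with polynomial time per cycle after a preprocessing that takes exponential time and space; see also Nakahata et al.~\cite{NHMY20}.
Yamanaka et al.~\cite{YAHOUY21} list the larger class of surrounding polygons with polynomial delay, and Eppstein~\cite{Epp23} obtains his bound for cycles by filtering this class.
To this end, he estimates the logarithms of $|\paths(S)|$ and $|\cycles(S)|$ in terms of the distance of $S$ from collinear and from convex position.
We use his parameters and his lower bounds.
Marx and Miltzow~\cite{MM16} count both classes in time $n^{O(\sqrt n)}$ for points in general position.

\paragraph*{Flip graphs.}
Hernando et al.~\cite{HHH02} prove connectivity for several subclasses of $\cycles(S)$, e.g., monotone and star-shaped polygons.
Damian et al.~\cite{DFOR10} connect all polygonizations by moves that may change an unbounded number of edges.
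For paths, Kleist et al.~\cite{KKR24} confirm the conjecture of Akl et al.\ on point sets with two convex layers; see also~\cite{AGF26}.

\paragraph*{Techniques.}
We traverse flip graphs by the reverse search of Avis and Fukuda~\cite{AF96}.
The idea of printing easy solutions while an expensive computation runs in the background is used by Wettstein~\cite{Wet17} for perfect matchings.
Guessing separators of an unknown triangulation underlies the counting algorithms in~\cite{ABRS15,MM16}.
There, the main obstacle is that one configuration has many separators.
We avoid it by using separators only to find local minima, which are so few that duplicates can be removed by pairwise comparison.
Separators are also the standard tool to bound the \emph{quality} of local optima~\cite{CH12,MR10}; here they bound their \emph{number}.

\section{Fundamental concepts and tools}\label{sec:defs}

Let $S$ be a set of $n$ points in the plane.
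We assume that $S$ is not contained in a line, as otherwise there is one path and no cycle.
Running times refer to the real RAM; for rational coordinates, they are also polynomial in the bit model.

A \emph{plane graph} on $X\subseteq S$ has vertex set $X$ and straight-line edges, such that no edge has a point of $X$ in its relative interior and two edges meet at most in a common endpoint.
The sets $\paths(S)$ and $\cycles(S)$ consist of the plane graphs on $S$ that are Hamiltonian paths and cycles, respectively.
We fix $\F\in\{\paths,\cycles\}$ and call the elements of $\F(S)$ \emph{configurations}.
We view a configuration both as a set of undirected edges and as a curve.

A point of $S$ is \emph{outer} if it lies on the boundary of the convex hull $\conv(S)$, and \emph{inner} otherwise.
It is a \emph{corner} if it is a vertex of $\conv(S)$.
We abbreviate $S\setminus\{v\}$ by $S-v$.

\paragraph*{Flips and sinks.}
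In the \emph{$c$-flip graph} of $\F(S)$, two distinct configurations $P,Q$ are adjacent if $|P\setminus Q|\le c$.
We number the pairs of points of $S$ and give the $i$-th pair the weight $2^i$, so that distinct edge sets have distinct total weights.
A \emph{$c$-sink} is a configuration without a lighter neighbor in the $c$-flip graph.
Every component contains a $c$-sink, namely its lightest element.

\paragraph*{The base of a point set.}
Let $\inn(S)$ be the number of inner points, and let $\off(S)$ be the least number of points whose removal makes $S$ collinear.
Following Eppstein~\cite{Epp23}, we set
\[
k=k(S)=\begin{cases}\off(S)&\text{if }\F=\paths,\\ \min\{\off(S),\inn(S)\}&\text{if }\F=\cycles.\end{cases}
\]
Note that $k\le n-2$.
If $k=\off(S)$, we are in the \emph{line case}: we fix a line with $n-k$ points of $S$ and let $B$ be the path that joins them in order.
Otherwise, we are in the \emph{hull case} and let $B$ be the cycle that joins the outer points in order.
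We call $B$ the \emph{base}, and denote by $K$ the set of the $k$ points that are not on $B$.

A point is \emph{passive} in an edge set if it has exactly two incident edges in that set and both belong to $B$.
Otherwise, it is \emph{active}.
Since $B$ has maximum degree at most two, the edges at a passive point are determined.

\begin{lemma}\label{lem:active}
Every configuration has at most $3k+2$ active points.
Consequently,
\begin{enumerate}
\item[(1)] any two configurations $P,Q$ satisfy $|P\setminus Q|\le 12k+8$, and
\item[(2)] if $k$ is bounded by a constant, then $\F(S)$ can be computed in polynomial time.
\end{enumerate}
\end{lemma}

\begin{proof}
We claim that every edge of a configuration belongs to $B$ or has an endpoint in $K$.
In the line case, this holds because no edge passes through a point of $S$.
In the hull case, any other edge would be a chord of $\conv(S)$ with a corner on either side, and the rest of the cycle could not visit both.
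Thus, only the points of $K$, their at most $2k$ neighbors, and the endpoints of a path can be active.

For (1), each endpoint of an edge in $P\setminus Q$ is active in $P$ or in $Q$, and there are at most $6k+4$ such points.
For (2), we try all choices of the active points and their edges.
\end{proof}

\paragraph*{Suffix-independence.}
We call a directed path $s_1,\dots,s_m$ \emph{suffix-independent} if each edge $s_is_{i+1}$ meets $\conv\{s_{i+1},\dots,s_m\}$ only in $s_{i+1}$.
Such a path has no crossings.
In general position, these are the paths of the same name in~\cite{KKR24} and the visible-vertex paths in~\cite{Epp23}.

\paragraph*{Known results.}
We use three results from the literature.

\begin{theorem}[Ajtai et al.~\cite{ACNS82}]\label{thm:acns}
There is a constant $\alpha\ge1$ such that every set of $m$ points has at most $\alpha^m$ plane graphs.
\end{theorem}

This includes sets with collinear points, because their plane graphs stay plane under a small perturbation.

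\begin{theorem}[Lipton and Tarjan~\cite{LT80}]\label{thm:lt}
There is a constant $\beta\ge1$ such that, for every $r\ge1$, every planar graph on $m$ vertices has a set of at most $\beta m/\sqrt r$ vertices whose removal leaves only components with at most $r$ vertices.
\end{theorem}

\begin{theorem}[Eppstein~{\cite[Sections 3 and 4]{Epp23}}]\label{thm:lower}
There are constants $\gamma>0$ and $k_1\ge1$ such that $|\F(S)|\ge(2n/k)^{\gamma k}$ whenever $k\ge k_1$.
\end{theorem}

For paths, this combines his bounds $|\paths(S)|\ge 2^k$ and $\log|\paths(S)|=\Omega(k\log\frac n{k+1})$.
For cycles, it is his bound $\log|\cycles(S)|=\Omega(k(\log\frac nk+1))$.
In general position, suffix-independent paths give a short proof with $\gamma=1/6$ and $k_1=2$.
We include it, so that Theorem~\ref{thm:lower} is needed as a black box only for sets with three collinear points.
The use of bridges below goes back to Abellanas et al.~\cite{AGHNR99}.

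\begin{proof}[Proof of Theorem~\ref{thm:lower} in general position]
For paths, we have $k=n-2$ and thus $2n/k\le4$.
We start at a fixed corner, and always move to a neighbor of the current point on the convex hull of this point and the unvisited ones.
This yields $2^k$ suffix-independent paths.

For cycles, we have $k=\inn(S)$.
Fix a corner $t$ and a line $g$ that meets $S$ only in $t$ and has at least $\lfloor k/2\rfloor$ inner points on either side.
We name the sides left and right such that the right side contains $b\ge(n-1)/2$ points.
If $R\subseteq S$ contains $t$ and points on both sides, then $g$ enters $\conv(R)$ at $t$ and leaves it through a hull edge, the \emph{bridge} of $R$.

Suppose that $u$ is an end of the bridge of $R$, and that $R-u$ has a bridge $e$.
Then $u$ lies strictly beyond the line through $e$.
Indeed, otherwise this line supports $\conv(R)$, and $e$ is the bridge of $R$.
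Hence, a suffix-independent path may move from $u$ to either end of $e$.

Let $s$ be the left end of the bridge of $S$, and discard all other left outer points.
Starting from $s$, we move to the left or the right end of the bridge of the unvisited points, as long as there is one.
Afterwards, we move along hull edges as above, avoiding $t$ until it is the last point.
We close the resulting $st$-path by the left part of the boundary of $\conv(S)$, which crosses nothing and collects the discarded points.

The left inner points and the right points can be interleaved in any pattern of left and right.
With $a=\lfloor k/2\rfloor\ge k/3$, the number of cycles is thus at least
\[
\binom{a+b}{a}\ge\Bigl(1+\frac{n-1}{k}\Bigr)^{a}\ge\Bigl(\frac{2n}{k}\Bigr)^{a/2}\ge\Bigl(\frac{2n}{k}\Bigr)^{k/6}.\qedhere
\]
\end{proof}

\section{Deleting a corner leaves many configurations}\label{sec:peel}

In this section, we prepare the induction step of our algorithm.

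\begin{restatable}{proposition}{propPeel}\label{prop:peel}
If $k\ge\max\{12,4k_1\}$, then one can find in polynomial time a corner $v$ with $|\F(S-v)|\ge(2n/k)^{\gamma k/8}$.
Moreover, there is an injection $\lambda\colon\F(S-v)\to\F(S)$ such that evaluating $\lambda$ and testing membership in its image take polynomial time.
\end{restatable}

The corner has to be chosen with some care, as deleting the wrong one may leave a set in convex position, which has only one cycle.

\begin{lemma}\label{lem:corner}
If $k\ge2$, then some corner $v$ satisfies $k/3-1\le k(S-v)\le k$.
\end{lemma}

\begin{proof}
Deleting a point increases neither $\off$ nor $\inn$, and decreases $\off$ by at most one.
In particular, $S-v$ is never collinear.
It thus suffices to find a corner $v$ with $\inn(S-v)\ge|I|/3-1$, where $I$ is the set of inner points of $S$.

For a corner $v$, let $I_v$ consist of the points of $I$ that are outer in $S-v$.
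The sides of $\conv(S-v)$ that have $v$ strictly on their outside form a chain, and $I_v$ is the set of points of $S$ on this chain except for its two ends.
Walking along the chain counterclockwise, we obtain at least $|I_v|-1$ ordered pairs $(p,q)$ of consecutive points of $I_v$.

For such a pair, $v$ is the only point of $S$ strictly to the right of the directed line $pq$.
Hence, different corners yield different pairs.
If $(p,q)$ and $(p,q')$ are two distinct pairs, for any corners, then neither of $q,q'$ lies strictly to the right of the line from $p$ to the other.
As $q$ and $q'$ are nearest to $p$ in their directions, these directions are opposite.
So there are at most $2|I|$ pairs in total.
Among three corners, one therefore satisfies $|I_v|\le 2|I|/3+1$.
\end{proof}

Next, we put the corner back.
A point $x$ on a curve $P$ is \emph{visible} from $v$ if the segment $vx$ meets $P$ only in $x$.
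The following is a variant of a well-known sweep argument of Guibas and Yao~\cite{GY80}; we give the details because of collinearities.

\begin{lemma}\label{lem:visible}
Let $v$ be a corner of $S$ and $P\in\F(S-v)$.
Then $P$ has an edge all of whose points are visible from $v$, or $P$ is a path with an endpoint that is visible from $v$.
\end{lemma}

\begin{proof}
Since $v\notin\conv(S-v)$, the rays from $v$ that meet $P$ are ordered from left to right.
Suppose that $P$ has no visible endpoint.
Then every visible vertex has two edges.
At most one of them is contained in a ray from $v$, so one of them goes to the left or to the right.

We call an edge $ab$, with $a$ strictly to the left of $b$, \emph{exposed} if $a$ and all points of $ab$ sufficiently close to $a$ are visible.
If a visible vertex $a$ has edges that go to the right, then the one that forms the smallest angle with $av$ is exposed.
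This applies to the first point of $P$ on the leftmost ray.
So we may choose an exposed edge $ab$ for which $a$ is rightmost.

Let $Z$ be the set of points of $P$ that lie in the closed triangle $vab$, but not on $ab$.
If $Z$ is empty, we are done.
Otherwise, as $ab$ is exposed, $Z\cup\{b\}$ is compact and avoids the segment $va$.
Hence, there is a leftmost ray that meets $Z$, and it lies strictly to the right of $a$.
Let $q$ be the first point of $Z$ on this ray.
Then $q$ is visible, and $P$ continues from $q$ neither to the left nor towards $v$.
It follows that $q$ is a vertex and has an edge that goes to the right.
Thus, an exposed edge starts at $q$, which contradicts the choice of $ab$.
\end{proof}

\propPeel*

\begin{proof}
We choose the corner $v$ that maximizes $k'=k(S-v)$.
By Lemma~\ref{lem:corner}, we have $k_1\le k/4\le k'\le k$.
Furthermore, $2(n-1)/k'\ge\max\{2,n/k\}\ge\sqrt{2n/k}$.
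The bound on $|\F(S-v)|$ now follows from Theorem~\ref{thm:lower}.

For $P\in\F(S-v)$, we select an edge or an endpoint as in Lemma~\ref{lem:visible} by a fixed rule.
We obtain $\lambda(P)$ by replacing the edge $ab$ with $av$ and $vb$, or by joining the endpoint to $v$.
By visibility, $\lambda(P)\in\F(S)$.
We recover $P$ from $\lambda(P)$ by deleting $v$ and, if $v$ has two neighbors, joining them.
So $\lambda$ is injective.
To test whether $Q$ lies in its image, we apply this recovery to $Q$ and check that the result is a configuration which $\lambda$ maps to $Q$.
\end{proof}

\section{The flip graph has few components}\label{sec:sinks}

In this section, we prove Theorem~\ref{thm:components}.
For the algorithm, we need the following stronger statement.

\begin{restatable}{proposition}{propSinks}\label{prop:sinks}
For every $\varepsilon>0$ there are constants $c$ and $k_0$ with the following property.
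If $k\ge k_0$, then one can generate, with polynomial delay and in polynomial space, a sequence of at most $(2n/k)^{\varepsilon k}$ edge sets in which every $c$-sink of $\F(S)$ occurs.
\end{restatable}

The sequence may contain repetitions, as well as edge sets that are not configurations.
We first cut a configuration into small independent parts, then show that a sink is determined by the way it is cut, and finally count these ways.

\paragraph*{Frames.}
Let $H$ be a plane graph on $X\subseteq S$.
Its \emph{regions} are the connected components that remain of the closed set $\conv(S)$ after removing the vertices and edges of $H$.
Let $P$ be a configuration, and suppose that $|X|\ge3$ and that $X$ contains the endpoints of $P$, if there are any.
Then $X$ cuts $P$ into subpaths, which we call \emph{strands}.
Every strand has two distinct ends in $X$, and no two strands have the same pair of ends.
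A path \emph{lies in} a region if the region contains its entire curve except for the two ends.

For an integer $r\ge1$, we say that $H$ is an \emph{$r$-frame} of $P$ if, in addition,
\begin{enumerate}
\item[(i)] every strand lies in a region or coincides, as a curve, with an edge of $H$, and
\item[(ii)] every region contains at most $r$ active points of $P$, and at most $r$ strands lie in it.
\end{enumerate}
Note that a region may contain many passive points.
This allows us to bound the size of a frame in terms of $k$ rather than $n$.

\begin{lemma}\label{lem:frame}
If $k\ge1$, then every configuration $P$ has an $r$-frame with at most $7\beta k/\sqrt r+3$ vertices.
\end{lemma}

\begin{proof}
Let $V$ be the set of active points of $P$; it contains $K$.
In the hull case, we add to $V$, for each inner point, at most four corners whose convex hull has this point in its interior.
They exist because, in any triangulation of the corners, the point is interior to one triangle or to the union of two adjacent ones.
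By Lemma~\ref{lem:active} and since cycles have no endpoints, $|V|\le7k$ in both cases.

Let $D=\conv(V)$.
The points of $V$ cut $P$ into subpaths, which we call \emph{links}.
A link is a single edge or a subpath of $B$.

In the line case, both ends of $B$ are active.
Hence, $D=\conv(S)$, and every link is a straight segment.
In the hull case, all inner points lie in the interior of $D$, so the points of $V$ on the boundary of $D$ are exactly its outer points.
For two consecutive ones $x$ and $y$, either the arc of $B$ between them is the segment $xy$, or this arc and $xy$ bound a component of $\conv(S)\setminus D$.
We call such a component the \emph{cap} of $xy$.
Every link that is not straight is the arc of a cap.

In both cases, replacing each link by the segment between its ends yields a plane graph on $V$, because the only new segments lie on the boundary of $D$.
We extend this graph to a triangulation $T$ of $D$ with vertex set $V$, and apply Theorem~\ref{thm:lt} to $T$.
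Adding at most three points of $V$ to the separator, we obtain a set $X$ of the required size that contains the endpoints of $P$ and satisfies $|X|\ge3$.
Let $H$ be the subgraph of $T$ induced by $X$.

A straight link with both ends in $X$ is a strand and an edge of $H$.
Every other link meets $H$ at most in its ends.
This proves (i).

For (ii), consider a component $C$ of $T-X$.
Let $U_C$ be the union of the vertices of $C$, the relative interiors of all edges and triangles of $T$ with a vertex in $C$, and the caps of all edges with a vertex in $C$.
No edge or triangle has vertices in two different components, so the sets $U_C$ are pairwise disjoint.
Together with the remaining open triangles and the remaining caps, they partition $\conv(S)\setminus H$ into sets that are open in $\conv(S)$.
Thus, each region is contained in one of these sets.

A remaining triangle or cap contains no point of $V$, and at most one strand lies in it.
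A set $U_C$ contains at most $r$ points of $V$, and every strand that lies in it passes through one of them.
As all active points belong to $V$, this proves (ii).
\end{proof}

\paragraph*{Patterns and fillings.}
Let $H$ be an $r$-frame of $P$.
The \emph{pattern} of $P$ and $H$ consists of the graph $H$, the set $H_0$ of its edges that coincide with strands, and, for each region $f$, the set $M_f$ of the pairs of ends of the strands that lie in $f$.
We have $|M_f|\le r$.

A \emph{filling} of $f$ is the edge set of a plane graph on $X\cup(S\cap f)$ that is formed by internally disjoint paths, one for each pair in $M_f$ and joining this pair.
We require that these paths lie in $f$, that they cover $S\cap f$, and that at most $r$ points of $S\cap f$ are active in the filling.
The fillings of $f$ depend only on the pattern.
The set $P_f$ of the edges of all strands that lie in $f$ is one of them.

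The next lemma states that a region can be treated just like the convex hull of an independent suffix: its content may be replaced without looking at the rest.

\begin{lemma}\label{lem:exchange}
Let $H$ be an $r$-frame of $P$, and let $f$ be one of its regions.
\begin{enumerate}
\item[(1)] For every filling $F$ of $f$, the set $Q=(P\setminus P_f)\cup F$ is a configuration with $|P\setminus Q|\le5r$.
\item[(2)] For constant $r$, all fillings of $f$ can be computed from the pattern in polynomial time.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Each strand in $f$ is replaced by a path with the same ends.
The interior vertices of the new paths are again the points of $S\cap f$, each used once.
So $Q$ is a spanning path or cycle, just as $P$ is.
The edges of $F$ lie in $f$, whereas those of $P\setminus P_f$ avoid $f$ by (i).
Hence, $Q$ is plane.

Consider an edge $e\in P\setminus Q$.
If $e$ has no endpoint in $f$, then it is an entire strand in $f$, and there are at most $r$ of those.
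Otherwise, $e$ has an endpoint $p\in f$.
If $p$ were passive in both $P$ and $F$, then $e$ would belong to $F$.
So $p$ is one of at most $2r$ points, each with two edges in $P$.
Altogether, $|P\setminus Q|\le r+4r$.

(2) A filling is determined by its at most $r$ active points in $f$, the at most $2r$ edges at these points, and the at most $r$ paths that consist of a single edge.
Indeed, its other edges are the edges of $B$ at the remaining points of $S\cap f$.
We try all $n^{O(r)}$ choices and check each of them against the definition.
\end{proof}

With these two lemmas, we can bound the number of sinks.

\propSinks*

\begin{proof}
Let $r\ge64\beta^2$ be a constant that we fix at the end.
We set $c=5r$, $\delta=8\beta/\sqrt r\le1$, and $k_0=\lceil3\sqrt r\rceil$.
For $k\ge k_0$, Lemma~\ref{lem:frame} provides every configuration with an $r$-frame on at most $\delta k$ vertices.

\begin{claim}\label{claim:recover}
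A $c$-sink $P$ can be computed in polynomial time from its pattern with any $r$-frame.
\end{claim}

\begin{proof}[Proof of the claim]
For every region $f$, the set $P_f$ is the lightest filling of $f$.
Otherwise, Lemma~\ref{lem:exchange}(1) yields a lighter neighbor of $P$.
Thus, $P$ consists of the lightest fillings of all regions and the edges of $H_0$, subdivided at the points of $S$.
We find the former by Lemma~\ref{lem:exchange}(2).
\end{proof}

It remains to run through all patterns.
We describe a pattern on a given set $X$ of $m$ points by the following choices.
\begin{itemize}
\item We choose $H$. By Theorem~\ref{thm:acns}, there are at most $\alpha^m$ options.
\item We choose $H_0$. As $H$ has at most $3m$ edges, there are at most $8^m$ options.
\item Every $x\in X$ has two \emph{slots}, which represent its at most two strands.
We leave each slot unused or assign it to a region whose closure contains $x$.
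There are at most $\deg_H(x)+1$ such regions.
As the average degree of $H$ is at most six, the inequality of arithmetic and geometric means bounds the number of options by $\prod_{x\in X}(\deg_H(x)+2)^2\le64^m$.
\item Provided that no region has more than $2r$ slots, we choose for each used slot a partner among the slots of the same region. This determines the sets $M_f$, and there are at most $(2r)^{2m}$ options.
\end{itemize}
We step through all sets $X$ with $|X|\le\delta k$ and all of these choices by backtracking.
This has polynomial delay and needs polynomial space; for the choice of $H$, note that subgraphs of plane graphs are plane.
For every sequence of choices, we output the edge set computed as in Claim~\ref{claim:recover}.
If the choices are inconsistent, or some region has too many slots or no filling, we output the empty set.
Every $c$-sink occurs among the outputs.

Recall that $\sum_{m\le y}\binom nm\le(en/y)^y$ for $0<y\le n$.
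With $A=1024\,e\alpha r^2/\delta$ and using $2n/k\ge2$, the number of outputs is at most
\[
\sum_{m\le\delta k}\binom nm\bigl(2048\,\alpha r^2\bigr)^m
\le\Bigl(A\cdot\frac{2n}{k}\Bigr)^{\delta k}
\le\Bigl(\frac{2n}{k}\Bigr)^{\delta(1+\log_2A)k}.
\]
Since $\delta(1+\log_2A)=O(\log r/\sqrt r)$, this factor is at most $\varepsilon$ if $r$ is large enough.
\end{proof}

\thmComponents*

\begin{proof}
We apply Proposition~\ref{prop:sinks} with $\varepsilon\gamma$ in place of $\varepsilon$.
For $k\ge\max\{k_0,k_1\}$, Theorem~\ref{thm:lower} shows that there are at most $(2n/k)^{\varepsilon\gamma k}\le|\F(S)|^{\varepsilon}$ many $c$-sinks, and hence at most this many components.
This bound on the components remains true if we increase $c$ to at least $12\max\{k_0,k_1\}+8$.
For all smaller $k$, the $c$-flip graph is then complete by Lemma~\ref{lem:active}(1).
\end{proof}

\section{Listing paths and cycles with polynomial delay}\label{sec:listing}

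In this section, we prove Theorem~\ref{thm:main}.
We start with a search that finds all configurations but may pause for a long time.
The point is that all its pauses together are short compared to the number of configurations.

\begin{lemma}\label{lem:search}
For every $\varepsilon>0$ there are a constant $k_0$ and an algorithm that, for $k\ge k_0$, reports every configuration exactly once and uses polynomial space.
It runs in rounds that take polynomial time each.
Every round reports one configuration, except for at most $(2n/k)^{2\varepsilon k}$ rounds that report none.
\end{lemma}

\begin{proof}
Let $c$, $k_0$, and the sequence $E_1,\dots,E_L$ be as in Proposition~\ref{prop:sinks}.
Since $c$ is a constant, the neighbors of a configuration in the $c$-flip graph can be computed in polynomial time.

For $i=1,\dots,L$, we generate $E_i$ and test whether it is a $c$-sink.
If so, we run a second copy of the generator from the beginning to check whether $E_i$ occurs among $E_1,\dots,E_{i-1}$.
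In this way, we select each $c$-sink exactly once.
We count one round for every generated edge set, which amounts to at most $L(L+1)/2\le L^2\le(2n/k)^{2\varepsilon k}$ rounds.

Let the \emph{parent} of a configuration that is not a $c$-sink be its lightest neighbor.
Parents are lighter than their children, so this defines a spanning forest of the $c$-flip graph whose roots are the $c$-sinks.
Whenever we select a sink, we traverse its tree by reverse search~\cite{AF96}.
More precisely, we order the children of each node by weight.
The parent and the ordered children of a node can be computed in polynomial time.
Hence, so can each move of a depth-first traversal, given only the current and the previous node.

The tree may be very deep.
Therefore, as in~\cite{NU04}, we keep track of the parity of the depth.
We report a node of even depth when we first enter it, and a node of odd depth when we finally leave it.
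Then only a constant number of moves occur between two reports or after the last one, and we count one round for every report.
\end{proof}

It remains to fill the pauses with the configurations from Proposition~\ref{prop:peel}.

\thmMain*

\begin{proof}
We apply Lemma~\ref{lem:search} with $\varepsilon=\gamma/16$ and define the algorithm recursively.
If $S$ is collinear, the task is trivial.
If $k<\max\{12,4k_1,k_0\}$, we compute and print all of $\F(S)$ in polynomial time by Lemma~\ref{lem:active}(2).

Otherwise, let $v$ and $\lambda$ be as in Proposition~\ref{prop:peel}, and let $N'=|\F(S-v)|$.
We maintain one suspended copy of the algorithm on $S-v$.
To \emph{draw} a configuration means to resume this copy until it delivers its next output $P$, and to print $\lambda(P)$.
We now proceed as follows.
\begin{enumerate}
\item[(1)] We run the search of Lemma~\ref{lem:search} on $S$. If a round reports a configuration outside the image of $\lambda$, we print it. All other rounds are \emph{idle}.
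\item[(2)] After every second idle round, we draw a configuration.
\item[(3)] When the search has ended, we draw until the copy terminates.
\end{enumerate}

We first show that step (2) never runs out of configurations.
Exactly $N'$ rounds report a configuration in the image of $\lambda$.
By the choice of $\varepsilon$ and Proposition~\ref{prop:peel}, at most $(2n/k)^{\gamma k/8}\le N'$ rounds report nothing.
So there are at most $2N'$ idle rounds, and step (2) draws at most $N'$ times.
By induction on $n$, the copy delivers each element of $\F(S-v)$ exactly once, so all these draws succeed.

Consequently, step (1) prints each configuration outside the image of $\lambda$ exactly once.
As $\lambda$ is injective, steps (2) and (3) print each configuration in the image exactly once.

Finally, we bound the delay and the space.
Before the first output, between two outputs, and after the last one, we perform at most two rounds, resume the copy at most once, and do a polynomial amount of further work.
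Thus, the maximum delay $d(n)$ on at most $n$ points satisfies $d(n)\le d(n-1)+p(n)$ for a fixed increasing polynomial $p$, which gives $d(n)\le n\,p(n)$.
At any time, there are at most $n$ nested copies, and each of them uses polynomial space.
\end{proof}

\section{Discussion}\label{sec:discussion}

We have shown that the plane spanning paths and the plane spanning cycles of every point set can be listed with polynomial delay and in polynomial space.
The proof does not need a connected flip graph.
It suffices that the flip graph has few sinks, and that deleting a corner leaves enough configurations to print while we look for them.

Two questions remain.
Firstly, our flips have a large constant size, which enters the exponent of the delay.
It would be interesting to find an algorithm whose delay has small degree.
Secondly, we do not resolve the connectivity questions of Akl et al.~\cite{AIM07} and Hernando et al.~\cite{HHH02}.
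By Theorem~\ref{thm:components}, flips of constant size leave at most $N^\varepsilon$ components, one of which contains at least $N^{1-\varepsilon}$ of the $N$ configurations.
Whether some constant size always leaves a single component is still open.

\end{document}
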